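\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\M}{\mathcal M}
\newcommand{\ev}{\mathrm e}
\newcommand{\od}{\mathrm o}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\matr}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
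\title[A short proof for mosaic transport]{A short proof of the transport
formula for random mosaic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakano and Xia showed that the period-two mosaic operator with a bounded,
strictly positive, nonconstant iid potential on the odd sites has
time-averaged transport exponents
\[
 \beta_f^\pm(q)=\max\{0,2/3-\nu_H(f)/(3q)\},
\]
almost surely and simultaneously for all finitely supported $f\ne0$ and all
$q>0$. We give a short, self-contained proof of the full theorem. An
inequality between the two sublattices controls the spectral mass near zero
energy, the speed of propagation, and the resolvent at large distance. A
ping-pong argument gives growth of the transfer products near and away from
zero at once. No large-deviation estimate, phase expansion, or theorem on
random matrix products is used. The resulting upper and lower bounds on the
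moments agree up to powers of $\log T$.
\end{abstract}
\maketitle

\section{Introduction and main results}
An iid potential at every site of $\Z$ produces localization \cite{KS,CKM}.
If every second site is left free of potential, the localization length
diverges at zero energy and wave packets can spread. Nakano--Xia \cite{NX}
recently found the exact rate of this spreading for positive potentials.
The purpose of this paper is to derive their formula by a shorter and more
elementary route.

\subsection{The model}
On $\ell^2(\Z)$ let $H=H_0+V$, where
\[
 (H_0u)(n)=u(n+1)+u(n-1),\qquad V(2m)=0,\qquad V(2m+1)=v_m.
\]
Our standing assumption is
\begin{equation}\label{eq:law}
 v_m\text{ are iid},\qquad 0<a\le v_m\le b<\infty,\qquad
 \sigma^2=\Var(v_0)>0.
\end{equation}
After a null set is discarded, the bounds on $v_m$ hold for every sample.
We put $\bar v=\E v_0$.

\subsection{Earlier work}
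Exceptional energies of periodically diluted chains were studied by Hilke
\cite{Hilke}. At the elliptic critical energies of polymer models, matching
transport bounds are due to Jitomirskaya--Schulz-Baldes--Stolz \cite{JSS} and
Jitomirskaya--Schulz-Baldes \cite{JS}. The critical energy of the mosaic is
parabolic. For energies of that type, Drabkin--Kirsch--Schulz-Baldes
\cite{DKS} proved lower bounds in the random Kronig--Penney model, and
Li--Wang--Zhang \cite{LWZ} proved non-matching upper and lower bounds for
divergence-type Jacobi operators.

The closest work is \cite{NX}, which contains the only earlier proof of
Theorem~\ref{thm:main} that we know. Its lower bound uses stopped matrix
martingales, Azuma's inequality, a perturbation of the products to complex
energy, and an observation estimate for rotations. Its upper bound needs two
growth arguments: a second-order phase expansion with a corrector near zero,
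and Furstenberg's theorem \cite{Fur} with compactness and concentration
elsewhere. These are combined with a criterion of Damanik--Tcheremchantsev
\cite{DTupper}, with Schur-complement estimates at real and complex energies,
and with a ballistic bound.

\subsection{Transport exponents and the main result}
Let $f\ne0$ have finite support. For $q,T>0$ put
\[
 \M_q(T;f)=\frac2T\int_0^\infty e^{-2t/T}
 \sum_{n\in\Z}|n|^q\,|(e^{-itH}f)(n)|^2\,dt.
\]
Denote by $\beta_f^-(q)$ and $\beta_f^+(q)$ the lower and upper limits of
$\log\M_q(T;f)/(q\log T)$ as $T\to\infty$. By Lemma~\ref{lem:poly} below,
\begin{equation}\label{eq:poly}
 f=P_0(H)\delta_0+P_1(H)\delta_1
\end{equation}
for exactly one pair of polynomials $P_0,P_1$, called $A_f,B_f$ in \cite{NX}.
The threshold index of Nakano--Xia is
\begin{equation}\label{eq:index}
 \nu=\nu_H(f)=\min_{j\in\{0,1\}}\,(4\ord_0P_j+2j+1),
\end{equation}
where $\ord_0$ is the order of vanishing at zero and $\ord_00=\infty$.
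Both the polynomials and the index can depend on the sample.

\begin{theorem}[{Nakano--Xia \cite[Theorem~1.1]{NX}}]\label{thm:main}
Under \eqref{eq:law}, it holds almost surely that
\[
 \beta_f^-(q)=\beta_f^+(q)=\max\Bigl\{0,\frac23-\frac{\nu_H(f)}{3q}\Bigr\}
\]
simultaneously for all finitely supported $f\ne0$ and all $q>0$. Consequently
$\beta_f^\pm(q)\to2/3$ as $q\to\infty$.
\end{theorem}

It follows, on taking logarithms, from the quantitative statement that we
prove.

\begin{theorem}\label{thm:log}
Under \eqref{eq:law}, almost every sample has the following property. For
each finitely supported $f\ne0$ and each $q>0$ there are $c,C>0$ such that,
for all large $T$,
\[
 \frac{c}{(\log T)^{2}}\le
 \frac{\M_q(T;f)}{\max\{1,T^{(2q-\nu_H(f))/3}\}}\le C(\log T)^{q+1}.
\]
\end{theorem}

The upper bound in \cite{NX} loses an arbitrarily small power of $T$, so ours
is slightly sharper. The lower bound in \cite[Theorem~1.2]{NX} loses only a
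power of $\log\log T$. That refinement and the deterministic bound
\cite[Theorem~1.3]{NX} are not needed for Theorem~\ref{thm:main}, and we do
not reprove them.

\subsection{The two sublattices and the two shears}
The proof rests on two observations. The first is that the restriction
$w_\od$ of any $w\in\ell^2(\Z)$ to the odd sites satisfies
\begin{equation}\label{eq:key}
 a\norm{w_\od}^2\le\norm w\,\norm{Hw}.
\end{equation}
Every bond has an odd endpoint, so a state of small energy carries little
current. We apply \eqref{eq:key} to a spectral subspace, to the tail of a
resolvent column, and to an exponentially weighted column. These three
applications replace the Schur complements and the observation estimate.
For the lower bound, the only random input left is a second moment of
solutions.

The second observation is that a cell matrix is a product of two shears, of
sizes $E$ and $v_m-E$. From this form one sees that two different cell
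matrices cannot both preserve a probability measure on the projective line
to within $c|E|^{1/2}$. This gives exponential growth at rate $c|E|$ on the
whole relevant energy range.

Several ideas are borrowed. From \cite{NX} we take the scale $T^{2/3}$, the
tail identity \eqref{eq:tail} and its use before Poisson smoothing, the
energy-dependent spatial cutoff, and the passage to complex energy through
real zeros. Lemmas~\ref{lem:mass} and~\ref{lem:CT} are versions of estimates
proved there by other means. The anticommutation behind \eqref{eq:key} is
familiar from Dirac operators. Lower bounds from the size of solutions follow
\cite{DTlower,GKT}, and moment recursions for solutions appear in \cite{KLS}.
Deriving growth of matrix products from a spectral gap of Kesten type
\cite{Kesten} is the method of Virtser \cite{Virtser}; see also Goldsheid
\cite{Goldsheid} and, for the Anderson model, Shubin--Vakilian--Wolff
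\cite{SVW}. Our addition to that method is Lemma~\ref{lem:pingpong}, which
gives the size of the gap at the parabolic energy. Lemma~\ref{lem:weyl} is a
form of the estimate of \cite{DTupper}, proved here by the classical
Weyl-circle computation, and Lemma~\ref{lem:CT} uses the weights of
Combes--Thomas \cite{CT}. No result of these papers is used without proof.

Section~\ref{sec:prelim} collects the basic identities and proves
\eqref{eq:key}. The lower bound is in Section~\ref{sec:lower}, the growth
estimate in Section~\ref{sec:growth}, and the upper bound in
Section~\ref{sec:upper}.

\section{Preliminaries and the sublattice inequality}\label{sec:prelim}
Since $T\M_q(T;f)$ is nondecreasing in $T$, it is enough to prove
Theorem~\ref{thm:log} along a geometric sequence. From now on $k$ is a large
integer, $E$ is real, and
\[
 T=8^k,\qquad N=T^{2/3}=4^k,\qquad z=E+i/T,\qquad K=2(2+b)\ge2\norm H.
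\]
Let $R(z)=(H-z)^{-1}$ and $G(n,j;z)=(R(z)\delta_j)(n)$, so that
$\norm{R(z)}\le T$. Constants $c,C>0$ never depend on $T$, $E$, or a lattice
site. In almost-sure estimates and in estimates involving $f$ or $q$, they may
depend on the sample, $f$, and $q$. Otherwise they depend only on $a$, $b$,
and the law.

All almost-sure statements come from the following fact about random
variables $X_k\ge0$:
\begin{equation}\label{eq:as}
 \sup_k\E X_k<\infty\quad\Longrightarrow\quad
 X_k=O(k^2)=O((\log T)^2)\quad\text{almost surely}.
\end{equation}
Indeed, $\sum_kk^{-2}X_k$ has finite expectation.

\subsection{Solutions and transfer matrices}
For $\zeta\in\C$ and $j\in\{0,1\}$, let $\phi_j(\,\cdot\,;\zeta)$ be the
solution of the recurrence $H\phi=\zeta\phi$ that agrees with $\delta_j$ at
the sites $0$ and $1$. Its values are polynomials in $\zeta$. Put
\begin{equation}\label{eq:cell}
 M(\zeta,x)=\matr10\zeta1\matr1{x-\zeta}01,\qquad
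 \Phi_m(\zeta)=M(\zeta,v_{m-1})\cdots M(\zeta,v_0).
\end{equation}
The recurrence says that $-M(\zeta,v_m)$ maps $(\phi(2m),\phi(2m+1))^t$ to
$(\phi(2m+2),\phi(2m+3))^t$. Thus the columns of $\Phi_m$ are
$(-1)^m(\phi_j(2m),\phi_j(2m+1))^t$. The reflection $n\mapsto-n$ preserves the
law of $V$, and we use it to treat negative sites.

The Wronskian $W_n(\phi,u)=\phi(n)u(n+1)-\phi(n+1)u(n)$ of any two sequences
satisfies Green's identity
\begin{equation}\label{eq:green}
 W_n(\phi,u)-W_{n-1}(\phi,u)=\phi(n)(Hu)(n)-u(n)(H\phi)(n).
\end{equation}

\subsection{Polynomials and time averages}
\begin{lemma}\label{lem:poly}
The representation \eqref{eq:poly} exists and is unique, with
\begin{equation}\label{eq:pairing}
 P_j(\zeta)=\sum_n\phi_j(n;\zeta)f(n).
\end{equation}
For $n$ outside a finite set $F$ that does not depend on $z$,
\begin{equation}\label{eq:tail}
 (R(z)f)(n)=P_0(z)G(n,0;z)+P_1(z)G(n,1;z).
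\end{equation}
\end{lemma}
\begin{proof}
Existence follows by induction from
$\delta_{n\pm1}=(H-V(n))\delta_n-\delta_{n\mp1}$. For finitely supported $g$
we have $\sum\phi_j\,Hg=\zeta\sum\phi_j\,g$. Pairing \eqref{eq:poly} with
$\phi_j$ therefore gives \eqref{eq:pairing}, and hence uniqueness. Finally,
$R(z)(P_j(H)-P_j(z))$ is a polynomial in $H$ of degree bounded independently
of $z$. It maps $\delta_j$ to a vector supported in a fixed finite set.
\end{proof}

For example, $M(0,x)$ is upper triangular with unit diagonal, so
\eqref{eq:pairing} gives $\nu_H(\delta_n)=1$ for even $n$ and
$\nu_H(\delta_n)=3$ for odd $n$.

\begin{lemma}\label{lem:parseval}
Let $q\ge0$, with the convention $|n|^0=1$, so that $\M_0=\norm f^2$. Then
\begin{equation}\label{eq:parseval}
 0\le\M_q(T;f)-\frac1{\pi T}\int_{-K}^K\sum_n|n|^q|(R(z)f)(n)|^2\,dE
 \le\frac CT.
\end{equation}
Moreover, $\M_q(T;f)\ge c$ for large $T$.
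\end{lemma}
\begin{proof}
Put $u=R(z)f=i\int_0^\infty e^{izt}e^{-itH}f\,dt$. By Plancherel's theorem,
the difference in \eqref{eq:parseval} would vanish if the integral were taken
over $\R$. For $|E|>K$, the series $u=-\sum_{l\ge0}z^{-l-1}H^lf$ gives
$|u(n)|\le C|E|^{-1}2^{-|n|}$, which proves \eqref{eq:parseval}.

For $|E|\le K$, the equation $u(0)=f(1)+(z-v_0)u(1)-u(2)$ shows that
$\norm u^2\le C+C\sum_n|n|^q|u(n)|^2$. Integrate this and use
\eqref{eq:parseval} with the exponents $0$ and $q$. We obtain
$\norm f^2\le C/T+C\M_q(T;f)$.
\end{proof}

\subsection{The sublattice inequality and the spectral mass}
Write $w=w_\ev+w_\od$ for the decomposition into parts supported on the even
and on the odd sites.

\begin{lemma}\label{lem:key}
Inequality \eqref{eq:key} holds for every $w\in\ell^2(\Z)$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:blocks}
 (Hw)_\ev=H_0w_\od,\qquad (Hw)_\od=H_0w_\ev+Vw_\od.
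\end{equation}
Since $H_0$ is self-adjoint,
$\re\ip{w_\od-w_\ev}{Hw}=\ip{w_\od}{Vw_\od}\ge a\norm{w_\od}^2$.
Now use $\norm{w_\od-w_\ev}=\norm w$.
\end{proof}

\begin{lemma}\label{lem:mass}
For $j\in\{0,1\}$ and $t>0$, the spectral measure $\mu_j$ of $\delta_j$
satisfies $\mu_j([-t,t])\le Ct^{j+1/2}$.
\end{lemma}
\begin{proof}
We may assume $t\le1$. The left side is the supremum of $|w(j)|^2$ over
vectors $w$ in the range of $\mathbf1_{[-t,t]}(H)$ with $\norm w\le1$. For
such $w$ we have $\norm{Hw}\le t$, so \eqref{eq:key} and \eqref{eq:blocks}
give
\[
 \norm{w_\od}\le Ct^{1/2},\qquad \norm{H_0w_\od}\le t,\qquad
 \norm{H_0w_\ev}\le Ct^{1/2}.
\]
Every $y\in\ell^2(\Z)$ satisfies
\[
 |y(n-1)|^2-|y(n+1)|^2\le|(H_0y)(n)|\,\bigl(|y(n-1)|+|y(n+1)|\bigr).
\]
Summing over $n=j+1,j+3,\dots$ gives $|y(j)|^2\le2\norm{H_0y}\norm y$. Take
$y=w_\ev$ if $j=0$ and $y=w_\od$ if $j=1$.
\end{proof}

\section{Second moments and the lower bound}\label{sec:lower}
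In this section $E$ belongs to $I_N=[-2/N,-1/N]$, so that $1/N\le|z|\le3/N$.
Define
\[
 \norm w_N^2=\norm{w_\ev}^2+N\norm{w_\od}^2,\qquad
 S_j(E)=\norm{\mathbf1_{[-3N,3N]}\,\phi_j(\,\cdot\,;z)}_N^2
 \quad(j=0,1).
\]
We bound $S_j$ in expectation and then show that a small value of $S_j$ forces
resolvent mass beyond distance $N$.

\subsection{The size of solutions}
\begin{lemma}\label{lem:second}
For large $N$ and $E\in I_N$, we have $\E S_j(E)\le CN^{j+1}$.
\end{lemma}
\begin{proof}
Let $p=\bar v-E$. For $\xi=(x,y)^t\in\C^2$ put
\[
 Q(\xi)=|x|^2+p\re(\bar xy)+\frac p{|E|}|y|^2.
\]
For large $N$ this form is comparable to $|x|^2+N|y|^2$, uniformly on $I_N$.
It is invariant under $M(E,\bar v)$. Indeed, the image of $\xi$ has
coordinates $x'=x+py$ and $y'=y+Ex'$, and
\[
 Q(x,y)=|x'|^2-p\re(\overline{x'}y)+\frac p{|E|}|y|^2=Q(x',y').
\]
The entries of $M(z,\bar v)-M(E,\bar v)$ are $O(1/T)$. Its operator norm with
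respect to $Q^{1/2}$ is therefore $O(\sqrt N/T)=O(1/N)$. Also,
\[
 M(z,v_0)\xi=M(z,\bar v)\xi+(v_0-\bar v)\,y\,(1,z)^t,
\]
and the last term has mean zero. Since $Q(1,z)\le C$ and
$|y|^2\le CQ(\xi)/N$, we get
\[
 \E Q(M(z,v_0)\xi)=Q(M(z,\bar v)\xi)+\sigma^2|y|^2Q(1,z)
 \le(1+C/N)\,Q(\xi).
\]
By independence, $\E Q(\Phi_m(z)\xi)\le CQ(\xi)$ for $0\le m\le2N$.

Apply this to $\xi=(\phi_j(0),\phi_j(1))^t$ and, after reflection, to
$\xi=(\phi_j(0),\phi_j(-1))^t$. These vectors are $(1,0)^t,(1,z)^t$ for $j=0$
and $(0,\pm1)^t$ for $j=1$. They are deterministic and satisfy
$Q(\xi)\le CN^j$. Summation over $m$ proves the lemma.
\end{proof}

\subsection{Resolvent mass at large distance}
\begin{lemma}\label{lem:far}
If $\supp f\subset[-N,N]$, $E\in I_N$, and $j\in\{0,1\}$, then
\[
 \sum_{|n|\ge N}|(R(z)f)(n)|^2\ge\frac{cN^3|P_j(z)|^2}{S_j(E)}.
\]
\end{lemma}
\begin{proof}
Let $u=R(z)f$, and call the left side $\tau^2$. Let $\theta(n)$ be $0$ for
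$|n|\le N$, $1$ for $|n|\ge2N$, and linear in between. Put $w=\theta u$. Since
$\theta f=0$,
\[
 (Hw)(n)=zw(n)+\sum_\pm\bigl(\theta(n\pm1)-\theta(n)\bigr)u(n\pm1).
\]
Hence $\norm w\le\tau$ and $\norm{Hw}\le5\tau/N$. By \eqref{eq:key},
$\norm w_N\le C\tau$.

For each of the $N$ integers $n\in[2N,3N)$, identities \eqref{eq:green} and
\eqref{eq:pairing} give
\[
 P_j(z)=W_n(\phi,w)-W_{-n-1}(\phi,w),\qquad
 \phi=\mathbf1_{[-3N,3N]}\,\phi_j(\,\cdot\,;z),
\]
because $\phi=\phi_j$ and $w=u$ at the four sites involved. Every product in a
Wronskian pairs an even site with an odd one. Summing over $n$ and using
Cauchy--Schwarz, we obtain
\[
 N|P_j(z)|\le2\norm{\phi_\ev}\norm{w_\od}+2\norm{\phi_\od}\norm{w_\ev}
 \le\frac2{\sqrt N}\norm\phi_N\norm w_N
 \le C\tau\sqrt{S_j(E)/N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:log}]
Since $|I_N|=1/N$, Lemma~\ref{lem:second} and \eqref{eq:as} show that almost
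surely
\begin{equation}\label{eq:event1}
 \int_{I_N}S_j(E)\,dE\le CN^j(\log T)^2\qquad(j=0,1).
\end{equation}
Fix such a sample. By Cauchy--Schwarz,
$\int_{I_N}S_j^{-1}\,dE\ge cN^{-2-j}(\log T)^{-2}$. Given $f$, choose $j$
attaining the minimum in \eqref{eq:index} and put $r=\ord_0P_j$. For large $N$
we have $|P_j(z)|\ge cN^{-r}$ on $I_N$. Thus \eqref{eq:parseval} and
Lemma~\ref{lem:far} give
\[
 \M_q(T;f)\ge\frac{cN^{q+3-2r}}T\int_{I_N}\frac{dE}{S_j(E)}
 \ge\frac{cN^{q-2r-j-1/2}}{(\log T)^2}
 =\frac{cT^{(2q-\nu)/3}}{(\log T)^2}.
\]
Lemma~\ref{lem:parseval} also gives $\M_q(T;f)\ge c$.
\end{proof}

\section{Growth of transfer products}\label{sec:growth}
\subsection{Almost invariant measures}
The group $\mathrm{SL}(2,\R)$ acts on the projective line $\RP$. For a Borel
probability measure $\rho$ on $\RP$, put
\[
 d_\rho(g)=\sup_{B\text{ Borel}}|\rho(gB)-\rho(B)|.
\]
Then $d_\rho(g^{-1})=d_\rho(g)$ and $d_\rho(gg')\le d_\rho(g)+d_\rho(g')$.

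\begin{lemma}\label{lem:pingpong}
There is $c>0$, depending only on $b$, such that for all $\rho$, all
$|E|\le K$, and all $x,y\in[a,b]$,
\[
 d_\rho(M(E,x))+d_\rho(M(E,y))\ge c\,|x-y|\,|E|^{1/2}.
\]
\end{lemma}
\begin{proof}
Assume $E\ne0$ and $x>y$, and call the left side $D$. Label the line through
$(\xi_1,\xi_2)^t$ by its slope $s=\xi_2/\xi_1\in\R\cup\{\infty\}$. By
\eqref{eq:cell}, the matrix $g=M(E,x)$ acts as
\[
 gs=E+\frac s{1+(x-E)s}=s+E-\frac{(x-E)s^2}{1+(x-E)s}.
\]
Let $\ell=\eta|E|^{1/2}$, with $\eta=\eta(b)>0$ so small that
\begin{equation}\label{eq:drift}
 |gs-s-E|\le|E|/2\qquad\text{whenever }|s|\le7\ell.
\end{equation}
We bound the mass of the arc $A=\{|s|<\ell\}$ and of its complement.

The shear $M(E,y)^{-1}M(E,x)$ translates the coordinate $1/s$ by $x-y$.
Applying it to half-lines shows that every interval $[t,t+x-y)$ in that
coordinate has mass at most $D$. Since $A^c=\{|1/s|\le1/\ell\}$,
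\[
 \rho(A^c)\le D\Bigl(1+\frac2{\ell(x-y)}\Bigr).
\]

Next let $n=\lceil4\ell/|E|\rceil$ and $s\in A$. By \eqref{eq:drift} and
induction, $|g^ls|\le\ell+\frac32l|E|\le7\ell$ for $0\le l<n$. Hence
$|g^ns-s|\ge n|E|/2\ge2\ell$. This shows $g^nA\subset A^c$, so
$\rho(A)\le\rho(A^c)+nD$. Altogether,
\[
 1\le2\rho(A^c)+nD\le D\Bigl(3+\frac4{\ell(x-y)}+\frac{4\ell}{|E|}\Bigr)
 \le\frac{CD}{(x-y)|E|^{1/2}}.\qedhere
\]
\end{proof}

\subsection{A negative moment}
\begin{proposition}\label{prop:growth}
There is $c>0$, depending only on $b$, such that
\[
 \E\norm{\Phi_m(E)}^{-1}\le3\sqrt m\,e^{-c\sigma^2|E|m}
 \qquad(|E|\le K,\ m\ge1).
\]
\end{proposition}
\begin{proof}
Work in the real space $L^2(\RP)$, with the rotation-invariant probability
measure $d\xi$. Let $\lambda_g(\xi)$ be the factor by which
$g\in\mathrm{SL}(2,\R)$ stretches vectors on the line $\xi$. Since $g$
preserves area, the map $\xi\mapsto g\xi$ has Jacobian $\lambda_g(\xi)^{-2}$.
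Thus
\[
 (U_gh)(\xi)=\lambda_g(\xi)^{-1}h(g\xi)
\]
defines an isometry, and $U_gU_{g'}=U_{g'g}$. Put $\Pi=\E U_{M(E,v_0)}$. By
independence $\Pi^m=\E U_{\Phi_m(E)}$, whence
\begin{equation}\label{eq:coefficient}
 \ip1{\Pi^m1}\ge\E\norm{\Phi_m(E)}^{-1}>0.
\end{equation}

Let $\norm h=1$ and $d\rho=h^2\,d\xi$. Then $\rho(gB)=\int_B(U_gh)^2\,d\xi$,
so
\[
 d_\rho(g)\le\norm{(U_gh)^2-h^2}_{L^1}\le2\norm{U_gh-h}.
\]
Apply Lemma~\ref{lem:pingpong} with $(x,y)=(v_0,v_1)$, square, and take
expectations. As $\E(v_0-v_1)^2=2\sigma^2$, we find
\[
 1-\ip h{\Pi h}=\tfrac12\E\norm{U_{M(E,v_0)}h-h}^2\ge c\sigma^2|E|.
\]
This holds for every unit vector $h$. Differentiating
$\norm{e^{t(\Pi-I)}1}^2$ therefore gives
$\norm{e^{t(\Pi-I)}1}\le e^{-c\sigma^2|E|t}$ for $t\ge0$. Take $t=m$ and keep
one term of a series of positive terms:
\[
 e^{-c\sigma^2|E|m}\ge\ip1{e^{m(\Pi-I)}1}
 =\sum_{l\ge0}\frac{e^{-m}m^l}{l!}\ip1{\Pi^l1}
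 \ge\frac{e^{-m}m^m}{m!}\ip1{\Pi^m1}.
\]
The claim follows from \eqref{eq:coefficient} and $m!\le3\sqrt m\,(m/e)^m$.
\end{proof}

\section{The upper bound and the exact exponents}\label{sec:upper}
Put
\[
 \gamma=\gamma(E)=|E|+1/N,
\]
and note that $\gamma\ge|z|$. We show that the Green function decays at a rate
proportional to $\gamma$, and then integrate over energy.

\subsection{Decay of the Green function}
\begin{lemma}\label{lem:weyl}
If $|E|\le K$, $|j|\le1$, $m\ge1$, and $n\ge2m+2$, then
\[
 |G(n,j;z)|\le CT^2\norm{\Phi_m(E)}^{-1}.
\]
\end{lemma}
\begin{proof}
For a sequence $y$, let
$J_l(y)=\im(\overline{y(l)}\,y(l+1))=W_l(\bar y,y)/(2i)$. Let
$u=R(z)\delta_j$, and let $\phi$ be $\phi_0$ or $\phi_1$. We have
$J_0(\phi)=0$, and $J_l(u)\to0$ as $l\to\infty$. So \eqref{eq:green} gives,
for $l\ge1$,
\begin{equation}\label{eq:currents}
 J_l(\phi(\,\cdot\,;\zeta))=\im\zeta\sum_{s=1}^l|\phi(s;\zeta)|^2,\qquad
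 J_l(u)=-\frac1T\sum_{s>l}|u(s)|^2.
\end{equation}
Take $\zeta=z$. Direct expansion shows that
\[
 -4J_l(\phi)J_l(u)=|W_l(\phi,u)|^2-|W_l(\bar\phi,u)|^2,
\]
and $W_l(\phi,u)=W_1(\phi,u)=O(T)$ by \eqref{eq:green}. With $l=2m+1$ we
obtain
\begin{equation}\label{eq:weyl}
 \bigl(|\phi(2m;z)|^2+|\phi(2m+1;z)|^2\bigr)\,|u(n)|^2\le CT^4.
\end{equation}
A nonzero solution cannot vanish at both sites $1$ and $2$. For $l\ge2$, the
first identity in \eqref{eq:currents} therefore shows that the polynomial
$\phi(l;\,\cdot\,)$ has no nonreal zero. Factoring it gives
$|\phi(l;E)|\le|\phi(l;z)|$. Thus \eqref{eq:weyl} bounds both columns of
$\Phi_m(E)$.
\end{proof}

For $|E|\le1/N$ the growth of the products is too slow, and we use
\eqref{eq:key} instead.

\begin{lemma}\label{lem:CT}
If $|E|\le1/N$ and $|j|\le1$, then $|G(n,j;z)|\le6Te^{-c|n|/N}$ for all
$n\in\Z$.
\end{lemma}
\begin{proof}
Fix $n$ and $0<\eta\le1$, and let $\theta$ be multiplication by the bounded
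function $\theta(l)=\exp(\eta\min\{|l|,|n|\}/N)$. The vector
$w=\theta R(z)\delta_j$ satisfies
\begin{equation}\label{eq:weighted}
 (H-z)w=\theta\delta_j+Lw,\qquad L=H_0-\theta H_0\theta^{-1}.
\end{equation}
The operator $L$ exchanges the sublattices, and
$\norm L\le2(e^{\eta/N}-1)\le4\eta/N$.

Suppose that $\norm w\ge6T$. Then $\norm{\theta\delta_j}\le3\le\norm w/(2T)$.
Since $|z|\le2/N$, equation \eqref{eq:weighted} gives
$\norm{Hw}\le7\norm w/N$, and \eqref{eq:key} gives
$\norm{w_\od}\le\sqrt{7/(aN)}\,\norm w$. Now pair \eqref{eq:weighted} with $w$
and take imaginary parts. Using $T=N^{3/2}$, we get
\[
 \frac{\norm w^2}T\le\frac{\norm w^2}{2T}+2\norm L\norm{w_\ev}\norm{w_\od}
 \le\Bigl(\frac12+8\eta\sqrt{7/a}\Bigr)\frac{\norm w^2}T.
\]
This is impossible for a small $\eta=\eta(a)$. With that choice,
$|w(n)|\le\norm w<6T$.
\end{proof}

\begin{proposition}\label{prop:decay}
There is a deterministic $\kappa>0$ such that, almost surely,
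\begin{equation}\label{eq:event2}
 \int_{-K}^K\sum_ne^{\kappa\gamma|n|}|G(n,j;z)|^2\,dE\le CT^5\qquad(j=0,1).
\end{equation}
\end{proposition}
\begin{proof}
We claim that, for some $\kappa>0$,
\begin{equation}\label{eq:decay}
 \E|G(n,j;z)|^2\le CT^4e^{-2\kappa\gamma|n|}
 \qquad(|E|\le K,\ |j|\le1,\ n\in\Z).
\end{equation}
For $|E|\le1/N$ this follows from Lemma~\ref{lem:CT}. Let $|E|>1/N$, so that
$\gamma\le2|E|$. By reflection we may assume $n\ge0$, and by $|G|\le T$ we may
assume $n\ge4$. Put $m=\lfloor n/2\rfloor-1\ge n/5$. Lemma~\ref{lem:weyl} and
Proposition~\ref{prop:growth}, with $\sigma^2>0$, give
\[
 \E|G(n,j;z)|^2\le T\,\E|G(n,j;z)|\le CT^3\sqrt m\,e^{-c|E|m}
 \le CT^3\sqrt N\,e^{-c|E|m/2}.
\]
This proves \eqref{eq:decay}. The left side of \eqref{eq:event2} thus has
expectation at most $CT^4N=CT^{14/3}$, and \eqref{eq:as} applies.
\end{proof}

\subsection{Energy integration}
\begin{lemma}\label{lem:poisson}
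For $j\in\{0,1\}$,
\[
 \frac1T\int_\R\gamma(E)^{-j-1/2}\norm{R(z)\delta_j}^2\,dE\le C\log T.
\]
\end{lemma}
\begin{proof}
Put $p=j+1/2<2$. For real $\lambda$ we have
$\gamma(\lambda)/\gamma(E)\le1+|\lambda-z|/|z|$, and hence
\[
 \frac{\gamma(E)^{-p}}{|\lambda-z|^2}
 \le2\gamma(\lambda)^{-p}\Bigl(\frac1{|\lambda-z|^2}+\frac1{|z|^2}\Bigr).
\]
Each term in parentheses has integral $\pi T$ with respect to $E$. By the
spectral theorem, the quantity to be estimated is at most
\[
 4\pi\int\gamma(\lambda)^{-p}\,d\mu_j(\lambda)
 =4\pi p\int_0^\infty\frac{\mu_j([-t,t])}{(t+1/N)^{p+1}}\,dt.
\]
This is $O(\log N)$, because $\mu_j([-t,t])\le\min\{Ct^p,1\}$ by
Lemma~\ref{lem:mass}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:log}]
Fix a sample satisfying \eqref{eq:event2}, and then fix $f$ and $q$. Put
$\Lambda=\max\{1,N^{q-\nu/2}\}=\max\{1,T^{(2q-\nu)/3}\}$. For $|E|\le K$ we
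have $|z|\le\gamma$ and $1/N\le\gamma\le K+1$. So \eqref{eq:index} gives
\[
 |P_j(z)|^2\le C\gamma^{\nu/2-j-1/2}\le C\Lambda\gamma^{q-j-1/2}
 \qquad(j=0,1).
\]
According as $\kappa\gamma|n|$ is smaller or larger than $10\log T$, the
number $(\gamma|n|)^q$ is at most $C(\log T)^q$ or
$CT^{-5}e^{\kappa\gamma|n|}$. Also $\gamma^{-j-1/2}\le T$. For $n\notin F$,
identity \eqref{eq:tail} now yields
\[
 |n|^q|(R(z)f)(n)|^2\le C\Lambda\sum_{j=0,1}
 \Bigl((\log T)^q\gamma^{-j-1/2}+T^{-4}e^{\kappa\gamma|n|}\Bigr)
 |G(n,j;z)|^2.
\]
Insert this into \eqref{eq:parseval}. The first term contributes at most
$C\Lambda(\log T)^{q+1}$ by Lemma~\ref{lem:poisson}, and the second at most
$C\Lambda$ by \eqref{eq:event2}. The finitely many sites of $F$ contribute at
most $C\norm f^2$, by \eqref{eq:parseval} with exponent $0$. Hence
$\M_q(T;f)\le C\Lambda(\log T)^{q+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
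The almost-sure conditions \eqref{eq:event1} and \eqref{eq:event2} involve
neither $f$ nor $q$. On the event where both hold, the two bounds of
Theorem~\ref{thm:log} are therefore valid for all $f$ and $q$. Take
logarithms, divide by $q\log T$, and let $T\to\infty$.
\end{proof}

\subsection{Further questions}
We do not claim that the logarithmic powers in Theorem~\ref{thm:log} are
optimal. In particular, for $2q<\nu_H(f)$ the moments grow at most like a
power of $\log T$, but the argument does not decide whether they are bounded.
The questions in \cite{NX} about leading constants and about moments without
time averaging are also left open.

\end{document}
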